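# Closing the Complexity Landscape of Scope-Bounded Reachability in Valence Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A valence system is a finite automaton whose storage mechanism is described by a graph. Shetty, Krishna, and Zetzsche introduced scope-bounded reachability for these systems. For fixed scope bounds, they classified its complexity over graph classes that are closed under strongly induced subgraphs and have bounded neighbor antichains. They asked what happens without the second assumption.

We answer this question for every such closed class and every scope bound $k$. The problem is always complete for NL, P, or PSPACE. The PSPACE-complete case is caused by large cliques, by large matchings, and, if $k\ge2$, by large crowns.

We also classify all individual graphs when the scope bound is part of the input. This corrects the published classification and reveals a fourth case, of complexity $n^{\Theta(\log n)}$ under the exponential time hypothesis. As a by-product, reachability under bounded context switching is in P for every chordal graph, including the open case of the path on four vertices.

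## 1 Introduction

Reachability is undecidable for systems with two stacks, so their analysis is often confined to a subset of the runs. A scope bound [LNP20] limits how often a stack may be revisited between a push and the corresponding pop. The total number of context switches remains unrestricted.

Shetty, Krishna, and Zetzsche [SKZ21] extended scope bounds to valence systems over graph monoids, a model that covers stacks, counters, and their combinations. They proved that reachability then lies in PSPACE. For fixed scope bounds, they obtained an NL/P/PSPACE trichotomy over graph classes that are closed under strongly induced subgraphs and *neighbor antichain bounded*. They left open whether other complexities appear without the latter condition. As a concrete unresolved case they named the *crowns*, that is, complete bipartite graphs minus a perfect matching.

**Contribution.** Our main result (Theorem 4.1) removes neighbor antichain boundedness. The trichotomy survives, but there are two new sources of hardness. Crowns give a P-complete problem for scope bound $1$ and a PSPACE-complete one for every larger bound. Disjoint unions of edges give PSPACE-completeness already for scope bound $1$.

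We then consider a fixed graph, with the scope bound as input. In [SKZ21], this problem is stated to be PSPACE-complete whenever the graph has an edge. That statement fails for some loop-free graphs, and Theorem 4.3 replaces it with a classification into four cases. Its algorithm also applies to bounded context switching (Theorem 4.4). There, polynomial time was known for transitive forests, and the path on four vertices was open [MMZ18, SKZ21].

**Related work.** Cutting contexts into blocks is an idea of [MMZ18], adapted to scope bounds and combined with a sliding window in [SKZ21]. We use both ideas and prove the versions we need. The saturation of automata goes back to Benois [Ben69]. Induced matchings are known to govern the number of maximal independent sets [BY89, Ale07], and crowns play a similar role for bicliques [Pri00]. Lemma 6.2 is a variant of the latter phenomenon.

Traces as storage contents are studied in [KK25]. Our treatment of graphs without induced four-cycles is guided by hyperbolic geometry, namely the hyperbolicity of graph products [Mei96] and Gromov's approximation by trees [Gro87]. Logarithmic bounds of this kind were used for acyclic automata over hyperbolic groups in [MNU15], and running times $n^{\Theta(\log n)}$ occur for problems in the hyperbolic plane [Kis20]. Our proofs are combinatorial and do not depend on these results.

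## 2 Preliminaries

**Graphs.** A graph $\Gamma=(V,I)$ is a finite set with a symmetric relation. A vertex $v$ is *looped* if $vIv$. The words *adjacent* and *edge* always refer to distinct vertices, and cliques, anti-cliques, and cycles are defined without regard to loops. A *hole* is an induced cycle of length at least $4$. A graph is *chordal* if it has no hole, and *$C_4$-free* if it has no hole of length $4$. We write $S\,I\,T$ if $uIv$ for all $u\in S$ and $v\in T$.

**Graph monoids.** For $U\subseteq V$, let $X_U=\{v^+,v^-\mid v\in U\}$. For a word $w$ over $X_V$, let $V(w)$ be the set of its vertices, and let $\bar w$ be its reversal with all signs flipped. As in [SKZ21], we use three rewriting rules:

- **(R1)** $v^+v^-\to\varepsilon$.
- **(R2)** $v^-v^+\to\varepsilon$ if $v$ is looped.
- **(R3)** $xy\to yx$ for distinct letters $x,y$ whose vertices are related by $I$.

In particular, R3 exchanges $v^+$ and $v^-$ when $v$ is looped. Let $\equiv$ be the congruence generated by the rules. A *reduction* of $w$ rewrites it to $\varepsilon$. One exists exactly when $w\equiv\varepsilon$ (see [SKZ21, Section 3]).

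**Valence systems.** A valence system $\mathcal A$ over $\Gamma$ is a finite automaton over $X_V$ with an initial state $q_{\rm init}$ and a final state $q_{\rm fin}$. We may assume that each transition reads at most one letter.

Throughout, $n$ is the input size, numbers are given in unary, and completeness refers to logspace reductions. The exponential time hypothesis (ETH) [IP01] implies that 3-SAT with $m$ variables cannot be decided in time $2^{o(m)}$.

## 3 Scope-bounded runs in valence systems

We first recall the notions of [SKZ21].

**Contexts and classes.** A set of vertices is *dependent* if it is an anti-clique. The *contexts* $c_1,\dots,c_L$ of a word $w$ are obtained by repeatedly splitting off the longest prefix whose vertex set is dependent.

The *weak dependence classes*, or simply *classes*, are the connected components of the complement of $\Gamma$. Every context lies in one class. If $c_i$ and $c_j$ with $i\le j$ lie in the same class, their *distance* is the number of contexts of that class among $c_{i+1},\dots,c_j$.

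**Scope bounds.** Rules R1 and R2 rewrite each context $c$ to a unique irreducible word $\hat c$, its *normal form*. Put $\hat w=\hat c_1\cdots\hat c_L$. A reduction is *greedy* if it starts by bringing each context into normal form. The word $w$ is *$k$-scoped* if some greedy reduction only cancels letters whose contexts have distance at most $k$. We count $\varepsilon$ as $k$-scoped.

The problem $\mathsf{BSREACH}$ asks whether $\mathcal A$ accepts a $k$-scoped word. In $\mathsf{BSREACH}_k(\mathcal G)$, the bound $k$ is fixed and the input includes a graph from the nonempty class $\mathcal G$. In $\mathsf{BSREACH}(\Gamma)$, the graph is fixed and the input includes $k\ge1$.

**Matchings and crowns.** An induced subgraph is *strongly induced* if two of its vertices share a class in the subgraph exactly when they do in $\Gamma$. On the vertices $u_1,\dots,u_m,v_1,\dots,v_m$, we define two kinds of graphs of *order* $m$, both with arbitrary loops:

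- a *matching* has the edges $u_iv_i$;
- a *crown* has the edges $u_iv_j$ with $i\ne j$.

For $m\ge2$, both have a single class. Hence every induced copy of them is strongly induced.

**Pairings.** A *pairing* of $w$ partitions its positions into *arcs* $(p,q)$ with $p<q$. The two ends of an arc must carry the same vertex, called its *label*, with opposite signs. Arcs $(p,q)$ and $(p',q')$ *cross* if $p<p'<q<q'$, or symmetrically. A pairing is *valid* if

- **(P1)** every arc with an unlooped label starts with its positive letter, and
- **(P2)** the labels $u,v$ of crossing arcs satisfy $uIv$.

The next lemma is folklore in the case of graph groups.

**Lemma 3.1.** *A pairing is the set of pairs cancelled by some reduction if and only if it is valid.*

*Proof.* Letters of one unlooped vertex are never exchanged and cancel only by R1. This gives (P1). The ends of two crossing arcs alternate until a letter of one is exchanged with a letter of the other, and neither arc can be cancelled earlier. This gives (P2).

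Conversely, choose an arc $(p,q)$ that contains no other arc, and let $v$ be its label. Each letter between $p$ and $q$ lies on a crossing arc, so its vertex $u$ satisfies $uIv$. Move those with $u\ne v$ to the right of $q$. If letters remain in between, then $v$ is looped, and R3 lets us interleave the letters $v^+$ with the letters $v^-$ arbitrarily. So we can make $p$ and $q$ neighbors and cancel them. Now undo, in reverse order, all exchanges that involved neither $p$ nor $q$. The result is $w$ without these two positions, and induction applies. ∎

Thus $w$ is $k$-scoped if and only if $\hat w$ has a valid pairing whose arcs have distance at most $k$, measured in the contexts of $w$. In that case, $w$ itself has such a pairing too.

## 4 Main results

**Theorem 4.1 (Fixed scope bound).** *Let $\mathcal G$ be closed under strongly induced subgraphs, and let $k\ge1$. Then $\mathsf{BSREACH}_k(\mathcal G)$ is*

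1. *NL-complete if the members of $\mathcal G$ are cliques of bounded size;*
2. *P-complete if some member is not a clique, the cliques and matchings in $\mathcal G$ have bounded size, and either $k=1$ or the crowns in $\mathcal G$ have bounded size;*
3. *PSPACE-complete in all other cases.*

Here, cliques, matchings, and crowns "in $\mathcal G$" are members of $\mathcal G$. The theorem settles the example in [SKZ21, Section 8].

**Corollary 4.2.** *Let $\mathcal G$ consist of the loop-free crowns and their strongly induced subgraphs. Then $\mathsf{BSREACH}_k(\mathcal G)$ is P-complete for $k=1$ and PSPACE-complete for $k\ge2$.*

*Proof.* A crown has a single class and no induced matching of order $3$. Hence the cliques and matchings in $\mathcal G$ have bounded size. ∎

**Theorem 4.3 (Scope bound in the input).** *For every graph $\Gamma$, the problem $\mathsf{BSREACH}(\Gamma)$ is*

1. *NL-complete if $\Gamma$ has at most one vertex or is a loop-free clique;*
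2. *P-complete if $\Gamma$ is not a clique, and is either an anti-clique or loop-free and chordal;*
3. *decidable in time $n^{O(\log n)}$, but under ETH not in time $n^{o(\log n)}$, if $\Gamma$ is loop-free, $C_4$-free, and not chordal;*
4. *PSPACE-complete otherwise, that is, if $\Gamma$ has both a loop and an edge, or has an induced four-cycle.*

The problem $\mathsf{BCSREACH}(\Gamma)$ of [MMZ18] asks, given $\mathcal A$ and $k$, whether $\mathcal A$ accepts a word $w\equiv\varepsilon$ with at most $k+1$ contexts.

**Theorem 4.4 (Bounded context switching).** *Let $\Gamma$ be $C_4$-free, with arbitrary loops. Then $\mathsf{BCSREACH}(\Gamma)$ is decidable in time $n^{O(\log n)}$, and it is in P if $\Gamma$ is chordal. If $\Gamma$ has a loop-free hole, ETH excludes time $n^{o(\log n)}$.*

**Discussion of results.** Neighbor antichain boundedness limits the size of dependent sets whose vertices have pairwise incomparable neighborhoods. One side of a matching or of a crown is such a set. So Theorem 4.1 contains [SKZ21, Theorem 4.3].

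It also yields new tractable classes. For example, the split graphs with connected complement fall under case 2 for every $k$. They have unbounded neighbor antichains, as one sees by attaching a pendant vertex to each vertex of a clique.

Theorem 4.3 contradicts [SKZ21, Theorem 4.1 and Corollary 4.2]. The discrepancy comes from Proposition 7.2 of that paper. Its reduction stores a queue in a single vertex $u$ and cancels each $u^-$ with the *oldest* pending $u^+$. If $u$ is unlooped, however, (P2) forces $u^-$ to cancel with the *most recent* pending $u^+$. In fact, for vector addition systems of fixed dimension (loop-free cliques), the problem is in NL. The queue idea does work for a looped vertex, as we show in Proposition 7.4.

## 5 Block decompositions

Let $w$ have the contexts $c_1,\dots,c_L$. A *link* is a pair $(i,j)$ with $i<j$ such that $c_i$ and $c_j$ share a class and have distance at most $k$. Crossing of links is defined as for arcs. A word is *opening* if it contains no $v^-$ with $v$ unlooped.

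**Theorem 5.1.** *The word $w$ is $k$-scoped if and only if there are opening words $x_{ij}$, one for each link, with the following properties.*

- **(B1)** *If the links at $i$ lead to $h_a<\dots<h_1<i<j_1<\dots<j_b$, then*
$$\hat c_i=\bar x_{h_1i}\cdots\bar x_{h_ai}\;x_{ij_b}\cdots x_{ij_1}.$$
- **(B2)** *If $(i,j)$ and $(i',j')$ cross, then $V(x_{ij})\,I\,V(x_{i'j'})$.*

We call the words $x_{ij}$ *blocks*. They may be empty.

*Proof.* Given blocks, pair each $x_{ij}$ with $\bar x_{ij}$ in nested fashion. This satisfies (P1). By the order of the factors in (B1), two arcs cross only if their links cross. So (B2) gives (P2).

Conversely, among the valid pairings of $\hat w$ with distances at most $k$, choose one with the fewest crossings.

First, no arc lies inside a single $\hat c_i$. Otherwise take a shortest such arc, with label $v$. All letters inside it lie on crossing arcs. Since $V(\hat c_i)$ is dependent, they all have vertex $v$. So the arc spans a factor over $\{v^+,v^-\}$ that contains both signs, and either $v$ is looped or the factor is $v^+v^-$. This contradicts irreducibility.

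Second, the arcs at two consecutive positions of $\hat c_i$ do not cross. Otherwise both positions carry the same looped vertex and, by irreducibility, the same sign. Exchanging their partners removes their crossing, creates no other, and preserves validity and the distance bound. This contradicts minimality.

Now scan the positions outside $\hat c_i$ leftwards, starting at $\hat c_i$ and wrapping around from the beginning of $\hat w$ to its end. For positions $p<p'$ of $\hat c_i$, the two arcs do not cross exactly when the partner of $p$ is met first. This holds for consecutive positions, hence for all. Therefore the positions of $\hat c_i$ paired with any one $\hat c_j$ form a factor, these factors appear in the order of (B1), and the arcs between $\hat c_i$ and $\hat c_j$ are nested. For $i<j$, let $x_{ij}$ be this factor. It is opening by (P1), and (B2) follows from (P2). ∎

## 6 Decision procedures

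Acceptance of $\varepsilon$ can be tested in NL, so we only consider nonempty words.

**Context automata.** An *interface* is a pair $(q,o)$ of a state and an element $o\in V\cup\{\bot\}$. A nonempty word $c$ *leads* from $(q,o)$ to $(q',o')$ if

- $c$ labels a path from $q$ to $q'$,
- $o'\in V(c)$, and
- $o=\bot$, or $o$ is adjacent to the first vertex of $c$.

The vertex $o$ certifies that the preceding context cannot be extended.

**Lemma 6.1.** *Given interfaces $s,s'$ and a dependent set $D$, one can compute in polynomial time an automaton $\mathcal N(s,D,s')$ for*
$$\{\hat c\mid c\in X_D^+\text{ leads from }s\text{ to }s'\}.$$
*It has at most $H=O(n^2)$ states. If $|D|=1$, its transition relation is decidable in NL.*

*Proof.* Start with an automaton with $O(n)$ states for the words $c$. Add an $\varepsilon$-transition between two states whenever they are connected by a word that R1 and R2 rewrite to $\varepsilon$. This is a pushdown reachability test. For $|D|=1$, it is a one-counter reachability test and thus in NL [DG07]. The new automaton accepts exactly the words obtainable from the words $c$ by R1 and R2. Restrict it to irreducible words by remembering the last letter read. ∎

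Let $\mathcal D$ be the family of maximal dependent sets. A *chain* is a sequence $s_0,D_1,s_1,\dots,D_L,s_L$ of interfaces and sets $D_i\in\mathcal D$, where $s_0=(q_{\rm init},\bot)$ and $s_L$ has state $q_{\rm fin}$. Choosing a chain and a word from each $\mathcal N(s_{i-1},D_i,s_i)$ yields exactly the sequences $\hat c_1,\dots,\hat c_L$ that come from accepted words. The class of $c_i$ is that of $D_i$.

### 6.1 Fixed scope bound

To check (B2), we replace the vertex sets of blocks by supersets from a small family. Call $\mathcal Y\subseteq 2^V$ *sufficient* if, for all blocks satisfying (B1) and (B2), there are sets $Y_{ij}\in\mathcal Y$ with $V(x_{ij})\subseteq Y_{ij}$ such that $Y_{ij}\,I\,Y_{i'j'}$ for all crossing links of the same class. Links of different classes satisfy (B2) automatically.

The family $2^V$ is always sufficient. For $k=1$, links of the same class never cross, so $\{V\}$ is sufficient.

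**Lemma 6.2.** *Let $r\ge2$, and suppose that $\Gamma$ has no induced crown of order greater than $r$. Given $\mathcal D$, one can compute a sufficient family in time $(|\mathcal D|\,n^r)^{O(k^2)}$.*

*Proof.* Write $N(S)=\{v\mid S\,I\,\{v\}\}$. Let $\mathcal P$ consist of the pairs $(N(B),B)$ with $B=N(S_0)\cap D$, where $D\in\mathcal D$ and $|S_0|\le r$. Every $(A,B)\in\mathcal P$ satisfies $A\,I\,B$.

We claim that for dependent sets $S,T$ with $S\,I\,T$, some $(A,B)\in\mathcal P$ has $S\subseteq A$ and $T\subseteq B$. Choose $D\in\mathcal D$ containing $T$, and put $B=N(S)\cap D$. Then $T\subseteq B$ and $S\subseteq N(B)$. Let $S_0\subseteq S$ be minimal with $N(S_0)\cap D=B$. We must show $|S_0|\le r$.

By minimality, for each $u\in S_0$ there is a vertex $v_u\in D$ that is related to all of $S_0\setminus\{u\}$ but not to $u$. These vertices are distinct. If $|S_0|\ge3$, each $v_u$ is related to a vertex of $S_0$ other than itself, so it lies outside the dependent set $S_0$. Then $S_0$ and the $v_u$ induce a crown of order $|S_0|$. This proves the claim.

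Apply the claim to the blocks of each pair of crossing links of the same class. A link has at most $k-1$ contexts of its class strictly inside it, so it takes part in at most $2k^2$ such pairs. Let $Y_{ij}$ be the intersection of the supersets of $V(x_{ij})$ obtained in this way, the empty intersection being $V$. This shows that the intersections of at most $2k^2$ components of pairs in $\mathcal P$ form a sufficient family. ∎

**Proposition 6.3.** *Let $\Gamma$ have $d$ classes. Given $\mathcal D$ and a sufficient family $\mathcal Y$, one can decide $\mathsf{BSREACH}$ in time $(n\,|\mathcal D|\,|\mathcal Y|)^{O(dk^2)}$. Moreover, $\mathsf{BSREACH}$ is in PSPACE, and for fixed $k$ and cliques of bounded size it is in NL.*

*Proof.* We guess a chain from left to right. For each context we guess a *record*, which consists of

- the triple $(s,D,s')$,
- a sequence of $2k+1$ states of $\mathcal N(s,D,s')$, the first initial and the last final, and
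- $k$ sets from $\mathcal Y$.

Consecutive states in the sequence delimit $2k$ *slots*, named $\mathrm{in}_1,\dots,\mathrm{in}_k,\mathrm{out}_k,\dots,\mathrm{out}_1$ in this order. A word *fits* a slot if it labels a path between its two states.

Number the contexts of one class consecutively, and let $Y_{i,1},\dots,Y_{i,k}$ be the sets in record $i$. For $a,b\in[1,k]$, we require:

1. If context $i+a$ exists, then some opening word $x$ with $V(x)\subseteq Y_{i,a}$ fits $\mathrm{out}_a$ of $i$, while $\bar x$ fits $\mathrm{in}_a$ of $i+a$.
2. If context $i+a$ does not exist, then $\varepsilon$ fits $\mathrm{out}_a$ of $i$. The same holds for $i-a$ and $\mathrm{in}_a$.
3. If $i<j<i+a<j+b$ and context $j+b$ exists, then $Y_{i,a}\,I\,Y_{j,b}$.

By Theorem 5.1 and sufficiency, such records exist exactly for the positive instances. Each slot occurs in only one condition, so the words $x$ can be chosen independently. Conditions 1 and 2 are reachability tests in a product of at most two context automata, one of them reversed.

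All conditions can be checked while keeping only the current interface and the last $2k$ records of each class. The unused out-slots are tested when the chain ends. We have thus reduced the problem to reachability in a graph with $(n|\mathcal D||\mathcal Y|)^{O(dk^2)}$ nodes, whose edges are decidable in polynomial time.

With $\mathcal Y=2^V$, a node has polynomial size, and neither $\mathcal D$ nor $\mathcal Y$ needs to be listed. This gives PSPACE. For bounded cliques and fixed $k$, a node has logarithmic size and each $D$ is a singleton. Lemma 6.1 then gives NL. ∎

### 6.2 Scope bound in the input

From here to the end of the section, $\Gamma$ is fixed.

**Lemma 6.4.** *If $\mathcal A$ accepts a $k$-scoped word, then it accepts one with the same number of contexts and with $|\hat c_i|\le2kH^2$ for all $i$.*

*Proof.* Fix a chain, blocks, and accepting runs of the context automata. Replace each $x_{ij}$ by a shortest opening word $x$ with $V(x)\subseteq V(x_{ij})$ such that $x$ and $\bar x$ connect the same states as $x_{ij}$ and $\bar x_{ij}$. A product automaton shows that $|x|\le H^2$. Condition (B2) is preserved, so Theorem 5.1 applies. ∎

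The main step is an algorithm for pairings with short arcs.

**Proposition 6.5.** *Let $\Gamma$ be loop-free and $C_4$-free. There is an algorithm that, given an automaton $\mathcal B$ over $X_V$ and a number $K\ge2$,*

- *accepts if some word of $\mathcal B$ has a valid pairing with $q-p\le K$ for all arcs $(p,q)$, and*
- *rejects if no word of $\mathcal B$ is equivalent to $\varepsilon$.*

*It runs in time $n^{O(\log n)}$, and in polynomial time if $\Gamma$ is chordal.*

**Traces.** A *trace* is a word over $V$, taken up to exchanging consecutive letters that are adjacent in $\Gamma$. It is *flat* if its letters form a clique. The *height* $\|t\|$ is the least number of flat traces with product $t$. Height is subadditive and does not grow when letters are deleted.

We use $C_4$-freeness in the following form: if $S\,I\,T$, then $S$ or $T$ is a clique.

**Lemma 6.6.** *All traces $s,t$ satisfy $\|s\|+\|t\|\le\|st\|+3$.*

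*Proof.* Write $st=f_1\cdots f_e$ with $e=\|st\|$ and all $f_i$ flat. Split $f_i$ into the part $s_i$ that comes from $s$ and the part $t_i$ that comes from $t$. Then $s=s_1\cdots s_e$ and $t=t_1\cdots t_e$. For $i<j$, the letters of $t_i$ are adjacent to those of $s_j$, since they have been exchanged.

Let $i\ge0$ be maximal such that $t_1\cdots t_i$ is flat. Then $\|t\|\le1+e-i$. If $i=e$, we are done because $\|s\|\le e$. Otherwise $t_1\cdots t_{i+1}$ is not flat, so $s_{i+2}\cdots s_e$ is flat and $\|s\|\le i+2$. ∎

Fix a word of length $L$ and a valid pairing with $q-p\le K$ for all arcs. An arc $(p,q)$ is *open* at time $l\in[0,L]$ if $p\le l<q$. Let $O_l$ be the set of these arcs, so that $|O_l|\le K$. For $i\le j$, let $O_{ij}=O_i\cap O_j$ be the set of arcs open throughout $[i,j]$.

For $O\subseteq O_l$, let $[O]$ be the trace that lists the labels in the order of opening, and put $\|O\|=\|[O]\|$. Suppose that $O'\subseteq O$ and that every arc of $O$ containing an arc of $O'$ belongs to $O'$. Then
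$$[O]=[O']\,[O\setminus O'].\tag{1}$$
Indeed, an arc of $O\setminus O'$ that opens before an arc of $O'$ must cross it.

Put $R=|V|$ if $\Gamma$ is chordal, and $R=\lceil\log_2K\rceil$ otherwise.

**Lemma 6.7.** *For all $i<j$, there is an $l\in[i,j]$ with $\|O_l\setminus O_{ij}\|\le R$.*

*Proof.* For the general case, we show by induction on $e$ that $j-i\le2^e$ allows the bound $e$. If $j=i+1$, then $O_{ij}$ equals $O_i$ or $O_j$. Otherwise split $[i,j]$ at its midpoint $r$. Every arc of $O_{ir}\setminus O_{ij}$ crosses every arc of $O_{rj}\setminus O_{ij}$. So one of the two sets, say the first, has a flat trace. Induction gives an $l\in[i,r]$ with $\|O_l\setminus O_{ir}\|\le e-1$. By (1),
$$[O_l\setminus O_{ij}]=[O_{ir}\setminus O_{ij}]\,[O_l\setminus O_{ir}]$$
has height at most $e$. This covers $j-i\le K$. If $j-i>K$, then $O_{ij}=O_{i,i+K}=\emptyset$, and we use the interval $[i,i+K]$.

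Now let $\Gamma$ be chordal. Let $F_l^U$ consist of the arcs of $O_l\setminus O_{ij}$ with label in $U$. We show by induction on $|U|$ that $\|F_l^U\|\le|U|$ for some $l\in[i,j]$. The case $U=\emptyset$ is trivial. Otherwise, by Dirac's theorem [Dir61], there is a vertex $a\in U$ whose neighbors in $U$ form a clique. Take the time $l$ provided for $U\setminus\{a\}$. If no arc of $F_l^U$ has label $a$, we are done.

Otherwise let $(p,q)$ be the outermost such arc. It is not in $O_{ij}$, so some $l'\in\{p-1,q\}$ lies in $[i,j]$. Every arc of $F_{l'}^U$ either contains $(p,q)$ or crosses it. Those that contain it belong to $F_l^{U\setminus\{a\}}$. Those that cross it are labelled by neighbors of $a$ in $U$, so they form a flat trace. By (1), $\|F^U_{l'}\|\le(|U|-1)+1$. ∎

*Proof of Proposition 6.5.* Remove the $\varepsilon$-transitions of $\mathcal B$. A *configuration* $(z,t)$ consists of a state and a trace. Reading $v^+$ turns $t$ into $tv$, and reading $v^-$ turns $tv$ into $t$. A word that leads from the empty trace to the empty trace is equivalent to $\varepsilon$.

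Call a trace *small* if it has length at most $K$ and height at most $R+4$. There are at most $(K+1)^{|V|(R+4)}$ small traces. On configurations with small traces, compute the least reflexive and transitive relation $\Rightarrow$ that contains all single steps and satisfies
$$(z,s)\Rightarrow(z',t)\quad\text{implies}\quad(z,us)\Rightarrow(z',ut)\qquad\text{whenever $us$ and $ut$ are small.}$$
Accept if $\Rightarrow$ relates an initial to a final state, both with the empty trace. Equality of traces is decidable in polynomial time, so the running time is as claimed. The algorithm is sound because true reachability has the same closure properties.

For completeness, take an accepting run $z_0,\dots,z_L$ on a nonempty word with a pairing as above. Put $h(l)=\|O_l\|$. This function changes by at most $1$ per step. Call $[i,j]$ with $i<j$ a *hill* if $h(l)\ge\max(h(i),h(j))$ for all $i<l<j$. Since $[0,L]$ is a hill, it suffices to prove, for every hill,
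$$(z_i,[O_i\setminus O_{ij}])\Rightarrow(z_j,[O_j\setminus O_{ij}]).\tag{2}$$

We use induction on $j-i$. For $j=i+1$, (2) is a single step. Otherwise let $r$ minimize $h$ on $[i+1,j-1]$. Then $[i,r]$ and $[r,j]$ are hills. Put $\mu=\min(h(i),h(j))$, which is the minimum of $h$ on $[i,j]$. We have
$$h(i),\,h(j)\le h(r)\le\min(h(i+1),h(j-1))\le\mu+1.$$
Lemma 6.7 and (1) give $\mu\le\|O_{ij}\|+R$. So for $l\in\{i,r,j\}$, Lemma 6.6 yields
$$\|O_l\setminus O_{ij}\|\le h(l)+3-\|O_{ij}\|\le R+4.$$
These three traces are therefore small. Multiply (2) for $[i,r]$ on the left by $[O_{ir}\setminus O_{ij}]$, and (2) for $[r,j]$ by $[O_{rj}\setminus O_{ij}]$. By (1) and transitivity, we obtain (2) for $[i,j]$. ∎

*Proof of the upper bounds in Theorem 4.3.* Membership in PSPACE is part of Proposition 6.3. Over an anti-clique every nonempty word has one context, so we may set $k=1$ and use the same proposition.

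Let $\Gamma$ be loop-free and $C_4$-free, and put $K=2k(k+1)H^2$. We build an automaton $\mathcal B$ that guesses a chain and reads $\hat c_1\hat c_2\cdots$ through the context automata. For each vertex $v$, its state holds two numbers:

- A *counter* in $[0,K]$ records the number of $v^+$ minus the number of $v^-$ read so far.
- A *clock* in $[0,k]$ is reset whenever the counter is zero. It is incremented whenever a context of the class of $v$ begins while the counter is positive.

The automaton blocks if a number leaves its range, and it accepts only with all counters zero. It has polynomial size because $\Gamma$ is fixed.

Since $v$ is unlooped, a valid pairing must pair the letters of $v$ as matching brackets. So the clock measures the distances of the outermost arcs with label $v$. Hence, if $\mathcal B$ accepts a word with a valid pairing, the instance is positive. Conversely, for a positive instance, Lemma 6.4 gives a word in which each arc spans at most $K$ letters of its own class. Its counters stay within $[0,K]$, so $\mathcal B$ accepts it.

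By $C_4$-freeness, at most one class has more than one vertex. Every vertex outside that class is adjacent to all other vertices, and $\mathcal B$ already ensures that its letters are well bracketed. We may therefore replace these letters by $\varepsilon$ and apply Proposition 6.5.

If $\Gamma$ is a clique, no letters remain, and we only test $\mathcal B$ for nonemptiness. By Lemma 6.1, this is in NL. ∎

*Proof of the upper bounds in Theorem 4.4.* Let $\mathcal B$ read $\hat w$ along a chain with at most $k+1$ contexts. A word $w\equiv\varepsilon$ with this many contexts is $(k+1)$-scoped. So by Lemma 6.4, if $\mathcal B$ accepts any word equivalent to $\varepsilon$, it accepts one of polynomial length. To apply Proposition 6.5, it remains to remove the loops.

A valid pairing with the fewest crossings has no crossing arcs with the same label. Indeed, that label would be looped, and the four ends could be paired again with opposite signs and without a crossing. Any third arc crosses the two new arcs at most as often as the two old ones, so the pairing would stay valid and lose a crossing.

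Now replace each looped vertex $v$ by two adjacent unlooped vertices $v_1,v_2$, both inheriting the adjacencies of $v$. A hole cannot contain both, so this preserves chordality and $C_4$-freeness. Let $\mathcal B$ read $v_1^+$ or $v_2^-$ in place of $v^+$, and $v_1^-$ or $v_2^+$ in place of $v^-$.

A valid pairing of a new word is valid for the old word. Conversely, take a valid pairing of an old word in which arcs with equal labels do not cross. Use $v_1$ for the arcs that start with $v^+$, and $v_2$ for those that start with $v^-$. This gives a valid pairing of a new word. ∎

## 7 Hardness

All our problems inherit NL-hardness from graph reachability. If $\Gamma$ is not a clique, then $\mathsf{BSREACH}_k(\{\Gamma\})$ is P-hard for every $k\ge1$ [SKZ21, Proposition 7.1].

As in [SKZ21], we start from two reformulations of linear bounded automata. Both have a finite control and $m$ bits of storage.

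- A transition of a *bit vector automaton* checks that bit $i$ has value $x$ and sets it to $y$.
- A transition of a *queue automaton* removes the bit $x$ from the front and appends $y$ at the back.

In both models it is PSPACE-complete to decide whether some run leads from the initial to the final state, starting and ending with storage $0^m$.

### 7.1 Fixed scope bound

We recall the argument of [SKZ21, Proposition 7.3] for cliques, in slightly simplified form.

**Proposition 7.1.** *If $\mathcal G$ contains all loop-free cliques or all fully looped cliques, then $\mathsf{BSREACH}_k(\mathcal G)$ is PSPACE-hard for every $k\ge1$.*

*Proof.* Use the vertices $a_1,\dots,a_m,b$. Write $y$ to bit $i$ by $(a_i^+)^{1+y}b^+b^-$. Test this bit for $x$ by $(a_i^-)^{1+x}b^+b^-(a_i^+a_i^-b^+b^-)^k$. Begin by writing $0$ to all bits, and end by testing them for $0$.

The contexts $a_i^+a_i^-$ have empty normal form, and they put each test at distance $k+1$ from the next write. So the word is $k$-scoped exactly when every test agrees with the preceding write. ∎

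**Patterns.** Matchings and crowns have a single class, so a stored bit cannot wait there until it is needed. Instead, we copy the whole vector in every step.

A *pattern* is a word in $\{0,1,*,-\}^m$. Its *instances* are the partial assignments obtained by replacing each $*$ with a bit, where $-$ means undefined. Two partial assignments are *compatible* if they agree wherever both are defined. The *pattern problem* asks whether a given automaton with patterns on its transitions has an accepting path with instances $\alpha_1,\dots,\alpha_L$ such that consecutive instances are compatible.

This problem is PSPACE-hard. Given a bit vector automaton, start and end with the pattern $0^m$. Replace each transition $(i,x,y)$ by three patterns that have $x$, $-$, and $y$, respectively, at position $i$, and $*$ elsewhere.

Now let $\mathcal G$ be closed under strongly induced subgraphs. A pair $(u_i,v_i)$ can carry loops in four ways. So if $\mathcal G$ contains arbitrarily large matchings, then for one of these four ways it contains the matchings of all orders $\ge2$ in which every pair is looped in that way. The same holds for crowns. These graphs are computable in logspace, and both reductions below work for any placement of loops.

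**Proposition 7.2.** *If such a class $\mathcal G$ contains arbitrarily large matchings, then $\mathsf{BSREACH}_k(\mathcal G)$ is PSPACE-hard for every $k\ge1$.*

The idea is that an incompatibility causes an additional context switch, for which the scope bound leaves no room.

*Proof.* Use a matching of order $m+4$. It has edges $u_{i,0}u_{i,1}$ for $i\in[1,m]$ and an edge $ab$. From each of the other three edges we use only one vertex. Call these vertices $z_0,z_1,z_2$, with indices read modulo $3$.

A *separator* is an alternating product of $k+1$ factors $a^+a^-$ and $b^+b^-$. Fix separators $\#_1,\#_2,\dots$ such that each starts with the factor that ends the previous one. Each separator contains $k$ context switches between its factors.

The valence system guesses a path with instances $\alpha_1,\dots,\alpha_L$ and reads
$$w=\prod_{j=1}^L z_j^+\,y_j\;\#_j\;y_j'\,z_j^-,\qquad y_j=\prod_{i\in\operatorname{dom}\alpha_j}u_{i,\alpha_j(i)}^+ .$$
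Here $y'_j$ is an arbitrary word over the letters $u_{i,0}^-,u_{i,1}^-$. The instances are guessed bit by bit and never stored, so the system is computable in logspace.

Suppose consecutive instances are compatible, and choose $y'_j=\bar y_j$. The segment from the last factor of $\#_j$ to the first factor of $\#_{j+1}$ then has a dependent vertex set. So the only context switches are those between the factors of a separator. The words $z_j^+y_j$ serve as blocks on non-crossing links of distance $k$. By Theorem 5.1, $w$ is $k$-scoped.

Conversely, let $w$ be $k$-scoped. Any two letters of the same vertex $z_j$ in different factors of the product have at least two separators between them. So the displayed letters $z_j^+$ and $z_j^-$ are paired with each other. No arc crosses theirs, because the neighbor of $z_j$ is unused and the other arcs with label $z_j$ are disjoint from it. Hence $V(y'_j)=V(y_j)$.

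The separator $\#_j$ uses up the entire distance allowed for this arc, so no other switch occurs between $z_j^+$ and $z_j^-$. Nor can a context begin at $z_{j+1}^+$, since its neighbor is unused. Therefore $y'_jz_j^-z_{j+1}^+y_{j+1}$ lies in one context. It cannot involve both $u_{i,0}$ and $u_{i,1}$, so $\alpha_j$ and $\alpha_{j+1}$ are compatible. ∎

**Proposition 7.3.** *If such a class $\mathcal G$ contains arbitrarily large crowns, then $\mathsf{BSREACH}_k(\mathcal G)$ is PSPACE-hard for every $k\ge2$.*

Here, compatibility is tested by making two blocks cross.

*Proof.* Put $r=2k+4$. Use a crown with vertices $u_\lambda,v_\lambda$ for
$$\lambda\in(\mathbb Z_r\times[1,m]\times\{0,1\})\cup\{\circ,\bullet\}.$$
For odd $j$, let $t$ stand for $u$ and put $e_j=u_\circ^+u_\circ^-$. For even $j$, let $t$ stand for $v$ and put $e_j=v_\bullet^+v_\bullet^-$.

Let $U_j$ consist of the vertices $t_\lambda$ whose index has first coordinate $j$ or $j+1$. Since $r$ is even, $U_j$ and $U_{j'}$ are disjoint unless $j\equiv j'\pmod r$. Encode $\alpha_j$ by
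$$y_j=\prod_{i\in\operatorname{dom}\alpha_j}t^+_{(j,\,i,\,\alpha_j(i))}\;t^+_{(j+1,\,i,\,1-\alpha_j(i))}.$$
The words $y_j$ and $y_{j+1}$ lie on opposite sides of the crown. They share an index exactly when $1-\alpha_j(i)=\alpha_{j+1}(i)$ for some $i$. Thus
$$V(y_j)\,I\,V(y_{j+1})\iff\alpha_j\text{ and }\alpha_{j+1}\text{ are compatible}.\tag{3}$$

The system guesses a path with instances and reads $c_1\cdots c_{L+2}$, where $c_j=e_j\,y'_{j-2}\,y_j$. Here $y'_j$ is an arbitrary word of negative letters over $U_j$, and $y_j=y'_j=\varepsilon$ for $j\notin[1,L]$. Each $c_j$ stays on one side, and $u_\circ$ is adjacent to $v_\bullet$. So the $c_j$ are the contexts.

If consecutive instances are compatible, take $y'_j=\bar y_j$. Then $\hat c_j=\bar y_{j-2}y_j$. By (3), the blocks $x_{j,j+2}=y_j$ show that the word is $2$-scoped.

Conversely, let the word be $k$-scoped. A letter of $y_j$ is paired with a letter of some $y'_{j'}$ with $j'\equiv j\pmod r$. Since $r-2>k$, we have $j'=j$. So its arc leads from $c_j$ to $c_{j+2}$ and crosses every arc that starts in $y_{j+1}$. Now (P2) and (3) give compatibility. ∎

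*Proof of Theorem 4.1.* Proposition 6.3 gives the upper bounds in cases 1 and 3.

In case 2, one vertex from each class forms a strongly induced clique, so $d$ is bounded. Induced matchings and crowns of order at least $2$ in members of $\mathcal G$ are themselves members. So induced matchings have order at most some constant $\nu$, and for $k\ge2$ induced crowns have bounded order too.

By [Ale07], the number of maximal anti-cliques of a graph is at most one more than its number of nonempty induced matchings. Hence $|\mathcal D|=n^{O(\nu)}$. The family $\mathcal D$ can be listed in time polynomial in $n$ and $|\mathcal D|$ [TIAS77]. For $k=1$, take $\mathcal Y=\{V\}$. For $k\ge2$, take the family from Lemma 6.2. Proposition 6.3 now gives polynomial time.

The lower bounds in cases 1 and 2 were noted at the start of this section. In case 3, the class contains arbitrarily large cliques, or arbitrarily large matchings, or $k\ge2$ and it contains arbitrarily large crowns. In the first situation, closure gives all loop-free cliques or all fully looped cliques. So one of Propositions 7.1–7.3 applies. ∎

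**The closure assumption is needed.** Let $\mathcal G$ contain, for each $m\geq 1$, the loop-free matching of order $m$ together with $2^{\lceil\sqrt m\rceil}$ isolated vertices. These graphs have $d=1$, no induced crown of order $3$, and $|\mathcal D|=2^m\le n^{\log_2 n}$. So $\mathsf{BSREACH}_k(\mathcal G)$ is decidable in time $n^{O(\log n)}$.

On the other hand, 3-SAT with $m$ variables reduces to the pattern problem with $m$ bits: for each clause, choose a pattern that fixes one of its literals and has $*$ elsewhere. With the construction of Proposition 7.2, a polynomial algorithm for $\mathcal G$ would decide 3-SAT in time $2^{O(\sqrt m)}$. Under ETH, this problem is thus neither in P nor PSPACE-hard.

### 7.2 Scope bound in the input

**Proposition 7.4.** *If $\Gamma$ has both a loop and an edge, or has an induced four-cycle, then $\mathsf{BSREACH}(\Gamma)$ is PSPACE-hard.*

*Proof.* We simulate a queue automaton. A path with transitions $(x_1,y_1),\dots,(x_L,y_L)$ leads from storage $0^m$ to $0^m$ exactly when
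$$0^my_1\cdots y_L=x_1\cdots x_L0^m.\tag{4}$$

Suppose first that $u$ is looped and that $\Gamma$ has an edge. Choose an edge $ab$, with $a=u$ if $u$ has a neighbor. A *cell* with content $x\in\{\varepsilon,u^+,u^-\}$ is the word $a^+a^-x\,b^+b^-$. In a product of cells, the contexts are the words $a^+a^-x$ and $b^+b^-$, with normal forms $x$ and $\varepsilon$.

Put $\Delta=8m-4$. Let $k=2\Delta$ if $a$ and $b$ share a class, and $k=\Delta$ otherwise. A product of cells is then $k$-scoped exactly when its contents $u^+$ can be paired with its contents $u^-$ so that partners are at most $\Delta$ cells apart.

Let $P_0=\{0,3\}$, $P_1=\{1,2\}$, and $P_-=\emptyset$. The *frame* $F(x,y)$ consists of cells $0,\dots,7$. It has $u^-$ in the cells $P_x$ and $u^+$ in the cells $4+P_y$, and its other cells have content $\varepsilon$. The system reads
$$F(-,0)^m\,F(x_1,y_1)\cdots F(x_L,y_L)\,F(0,-)^m.$$

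If (4) holds, pair each $u^+$ with the $u^-$ exactly $\Delta$ cells later. For the converse, note that $P_0$ and $P_1$ have the same sum. So in every pairing, the signed offset from a $u^+$ to its partner is $\Delta$ on average. If no offset exceeds $\Delta$, all offsets equal $\Delta$, and (4) follows.

In the remaining case, $\Gamma$ is loop-free and has an induced four-cycle. Its two pairs of opposite vertices form two stacks, for which hardness is due to [LNP20]. Explicitly, keep the queue on one stack with its front on top. For each transition, pop $x$, move the other $m-1$ bits to the second stack, push $y$, and move the bits back. Every arc has length at most $8m$, so the bound $k=8m$ excludes no correct simulation. ∎

**Rotating a trace.** Now let $\Gamma$ have a loop-free hole. Identify its vertices with $\mathbb Z_\ell$, so that $v$ is adjacent to $v\pm1$. We will store $m$ numbers in a trace and access all of them within $2^{O(m)}$ steps, while the finite control holds only one at a time. For $\ell\ge5$, one can picture this as a walk around a circle in the hyperbolic plane.

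A trace over $\mathbb Z_\ell$ is *reduced* if any two occurrences of a letter $v$ are separated by a letter outside $\{v-1,v,v+1\}$. Let $S_m$ be the set of reduced traces of length $m$. Let $\max(t)$ be the set of letters in which $t$ can end. We use two immediate facts:

- $sx$ is reduced exactly when $s$ is reduced and $x\notin\max(s)$;
- $x+1\in\max(sx)$ exactly when $x+1\in\max(s)$.

For nonempty $t$, the set $\max(t)$ is a clique, so it has the form $\{v\}$ or $\{v-1,v\}$. Call $v$ the *top* of $t$. Writing $t=sv$, define $\sigma(t)=s\,(v+1)$. By the two facts, $\sigma$ maps $S_m$ to itself.

**Lemma 7.5.** *For every $m\ge1$, the map $\sigma$ permutes $S_m$ in a single cycle.*

*Proof.* This is clear for $m=1$. Assume it for $m$, and let $s=s_0v\in S_m$ have top $v$. The extensions of $s$ in $S_{m+1}$ are
$$s(v+1),\ s(v+2),\ \dots,\ sx,$$
where the list stops as soon as $x+1\in\max(s)$. The map $\sigma$ sends each of these, except the last, to the next.

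The first extension of $s$ equals $s_0(v+1)v=\sigma(s)\,v$. Since $v+1\in\max(\sigma(s))$, this is the last extension of $\sigma(s)$. So iterating $\sigma$ runs through the extensions of $\sigma(s)$, then those of $s$, then those of $\sigma^{-1}(s)$, and so on. By induction, every element of $S_{m+1}$ reaches every other one. ∎

**Proposition 7.6.** *Let $\Gamma$ have a loop-free hole. From a 3-CNF formula with $m^2$ variables, one can construct in time $2^{O(m)}$ an acyclic valence system over $\Gamma$ that accepts a word $w\equiv\varepsilon$ if and only if the formula is satisfiable.*

*Proof.* We first fix a word with a valid pairing, called the *schedule*. It begins by opening $m$ arcs that spell a trace in $S_m$. We assign these arcs to $m$ *registers*.

A *step* takes the top $v$ of the trace of open arcs and closes the last open arc with label $v$. It then opens an arc with label $v+1$, which inherits the register. The trace thus changes by $\sigma$. For each of the $O(m^6)$ distinct clauses, the schedule performs a *round* of $|S_m|\le\ell^m$ steps. Finally, it closes the remaining arcs in reverse order of opening. The trace of open arcs is reduced at all times.

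Every round handles every register. Otherwise an arc with some label $v$ stays open throughout the round, and by Lemma 7.5 all traces in $S_m$ contain $v$. But the trace that alternates between $v+1$ and $v+3$ does not.

Assign $m$ variables to each register, and identify their assignments with the numbers in $[1,2^m]$. The valence system follows the schedule. It replaces the letter at position $p$ by a *group* of $e_p$ copies, where $e_p\in[1,2^m]$ is guessed. Its finite control checks three conditions:

1. In each step, the closing group and the opening group have the same size.
2. In the round of each clause, some step handles a register whose value, given by the group size, satisfies that clause.
3. $\sum q\,e_p=\sum q\,e_q$, where both sums range over the arcs $(p,q)$ of the schedule.

This requires $2^{O(m)}$ states and transitions. If the formula is satisfiable, keep every register at its value in a satisfying assignment. The three conditions hold, and replacing each arc of the schedule by nested arcs gives a valid pairing.

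Conversely, suppose an accepted word has a valid pairing. We claim that for each arc $(p,q)$ of the schedule, no letter of group $p$ has its partner in a group before $q$.

Otherwise, take a violation whose partner group $\tau$ is minimal, so that $p<\tau<q$. Let $v$ be its label. The schedule has an arc $(p',\tau)$ with label $v$. It cannot cross $(p,q)$, so $p<p'$. Since the trace just before $\tau$ is reduced, the schedule has an arc $(p'',q'')$ with $p<p''<p'$ and $q''>\tau$ whose label lies outside $\{v-1,v,v+1\}$.

Group $p''$ is nonempty. Its partners do not lie before group $\tau$, by minimality. They do not lie in group $\tau$ either, since the labels differ. So their arcs cross the arc from group $p$ to group $\tau$, contradicting (P2). This proves the claim.

The left side of condition 3 adds up, over all positive letters, the group in which they are scheduled to be cancelled. The right side adds up the groups that actually contain their partners. By the claim, equality forces every letter to be cancelled on schedule. Hence $e_p=e_q$ for all arcs of the schedule. By condition 1, every register keeps its value, and by condition 2 these values satisfy the formula. ∎

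The constructed system is acyclic. If we take its number of states as $k$, neither a scope bound nor a context bound restricts it. An algorithm running in time $n^{o(\log n)}$ for either problem would therefore decide 3-SAT with $m^2$ variables in time $2^{o(m^2)}$, contradicting ETH. Together with Proposition 7.4 and the NL- and P-hardness noted above, this completes the proofs of Theorems 4.3 and 4.4.

## 8 Conclusion

For every fixed scope bound, the complexity of scope-bounded reachability is now determined for all graph classes closed under strongly induced subgraphs. Each of the three hard families corresponds to one parameter of the algorithm. Cliques control the number of weak dependence classes, matchings control the number of maximal dependent sets, and crowns control the information needed to decide whether blocks commute. When the scope bound is part of the input, the complexity for an individual graph also depends on its loops and holes.

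**Open problems.** Theorem 4.3 concerns individual graphs, and we have not classified graph classes when the scope bound is part of the input. We also do not know whether the problems in its third case are complete for a natural complexity class. Finally, the proof of Proposition 7.6 uses the absence of loops. It remains open whether the lower bound of Theorem 4.4 extends to holes with looped vertices.

## References

- **[Ale07]** V. E. Alekseev. An upper bound for the number of maximal independent sets in a graph. *Discrete Math. Appl.* 17, 2007.
- **[Ben69]** M. Benois. Parties rationnelles du groupe libre. *C. R. Acad. Sci. Paris* 269, 1969.
- **[BY89]** E. Balas and C. S. Yu. On graphs with polynomially solvable maximum-weight clique problem. *Networks* 19, 1989.
- **[DG07]** S. Demri and R. Gascon. The effects of bounding syntactic resources on Presburger LTL. *TIME 2007*.
- **[Dir61]** G. A. Dirac. On rigid circuit graphs. *Abh. Math. Sem. Univ. Hamburg* 25, 1961.
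- **[Gro87]** M. Gromov. Hyperbolic groups. In *Essays in Group Theory*, Springer, 1987.
- **[IP01]** R. Impagliazzo and R. Paturi. On the complexity of $k$-SAT. *J. Comput. Syst. Sci.* 62, 2001.
- **[Kis20]** S. Kisfaludi-Bak. Hyperbolic intersection graphs and (quasi)-polynomial time. *SODA 2020*.
- **[KK25]** C. Köcher and D. Kuske. Reachability in trace-pushdown systems. arXiv:2502.11630, 2025.
- **[LNP20]** S. La Torre, M. Napoli, and G. Parlato. Reachability of scope-bounded multistack pushdown systems. *Inf. Comput.* 275, 2020.
- **[Mei96]** J. Meier. When is the graph product of hyperbolic groups hyperbolic? *Geom. Dedicata* 61, 1996.
- **[MMZ18]** R. Meyer, S. Muskalla, and G. Zetzsche. Bounded context switching for valence systems. *CONCUR 2018*. arXiv:1803.09703.
- **[MNU15]** A. Myasnikov, A. Nikolaev, and A. Ushakov. Knapsack problems in groups. *Math. Comp.* 84, 2015.
- **[Pri00]** E. Prisner. Bicliques in graphs I: Bounds on their number. *Combinatorica* 20, 2000.
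- **[SKZ21]** A. K. Shetty, S. Krishna, and G. Zetzsche. Scope-bounded reachability in valence systems. *CONCUR 2021*. Statement numbers refer to arXiv:2108.00963.
- **[TIAS77]** S. Tsukiyama, M. Ide, H. Ariyoshi, and I. Shirakawa. A new algorithm for generating all the maximal independent sets. *SIAM J. Comput.* 6, 1977.
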